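\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\lhd}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Lp}{\mathrm{Lp}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ZFm}{\mathrm{ZFC}^-}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\MC}{\mathrm{MC}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\lh}{lh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
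\newtheorem{facts}[theorem]{Facts}

\begin{document}

\title{The Level-by-Level Mouse Set Theorem Beyond $L(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume $\AD$. Let $\Delta$ be a projectively closed pointclass with scales that is
captured, on a Turing cone, by mice with strategies in $\Delta$. We show that for every
$n$, the set of reals that are $\Sigma_n$-definable over $(\HC,\Delta)$ from a countable
ordinal is comparable under inclusion with every mouse set. If every ordinal definable
real is in a mouse, then it is itself a mouse set, and we say which mice it comes from.

Thus coarse capturing on a cone implies the lightface mouse set theorem at every level.
The pointclass need not lie in $L(\R)$, its cofinality is arbitrary, and the mice need
not be tame. For the projective sets and $n=2$ we recover the theorem of Rudominer and
Woodin that $Q_{\omega+1}$ is a mouse set.
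\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reals are members of Baire space, which we denote by $\R$. A \emph{mouse set} is the set
of reals of some iterable premouse.

Martin, Steel and Woodin showed that the reals that are $\Delta^1_{n+2}$ in a countable
ordinal form a mouse set \cite{PWIM}. Rudominer \cite{MS} conjectured that the same
happens at each level of the projective-like hierarchies of $L(\R)$, leaving aside those
that directly follow a strong gap. He proved this for the hierarchy over $J_\alpha(\R)$
when $\alpha<\omega_1^{\omega_1}$ has uncountable cofinality. Woodin proved it for the
bottom level, $\Sigma_1(J_\alpha(\R))$, of all these hierarchies \cite{TWMS}. The first
case left open was $Q_{\omega+1}$, the set of reals that are $\Sigma_2(J_2(\R))$ in a
countable ordinal. It is settled in \cite{JPP}, where Rudominer presents Woodin's proof
that $Q_{\omega+1}$ is the set of reals of the minimal ladder mouse. Schlutzenberg
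\cite{Ladder} then proved the conjecture for successor $\alpha$ and for $\alpha$ of
countable cofinality.

Far beyond $L(\R)$ the known theorems are much coarser. Mouse Capturing ($\MC$) says that
every real that is ordinal definable from a real $y$ lies in a mouse over $y$. It has been
proved in a wide range of determinacy models \cite{Hod}, but it does not count
quantifiers. We prove here that the fine theorem follows from a local form of the coarse
one, wherever that form holds.

To be more specific, let $\Delta$ be a projectively closed pointclass. Write $\OD_n$ for
the set of reals that are $\Sigma_n$-definable over $(\HC,\Delta)$ from a countable
ordinal. We call $\Delta$ \emph{captured} if it has scales and satisfies mouse capturing
on a cone (Definition \ref{captured}). Our main result, Theorem \ref{main}, is that
if $\Delta$ is captured, then each $\OD_n$ either is a mouse set or contains all mouse
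sets. Under $\MC$ it is always a mouse set. The mice concerned, for $\OD_{n+1}$, are those
that do not reach $n-1$ Woodin cardinals followed by a ladder. Section \ref{examples}
applies the theorem to determinacy models of $\MC$, including those with nontame mice,
and also to $L(\R)$, where it gives the conjecture of \cite{MS} just described.

Several of the ideas are borrowed. Ladders are Rudominer's. The comparison of a mouse with
a definably iterable premouse follows \cite{PWIM,MS}. Witnessing $\Sigma^2_1$ facts by
trees at a Woodin cardinal, and absorbing a real parameter at a lower one, is Woodin's
method \cite{TWMS}. The use of Hjorth's argument \cite{Hjorth} at the rungs of a ladder is
also Woodin's \cite{JPP}. Our refutations are modelled on the prewitnesses of
\cite{Ladder}, which replace the stationary tower by an infinite sequence of drops.

Three further points let us do without the fine structure of $L(\R)$. First, comparison
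can be arranged so that the common part never has a Woodin cardinal, and so tameness plays
no role. Second, witnesses can be extracted from capturing itself, with no background
construction. Third, a refutation may choose its scales as it goes. This removes the need
for a real that codes a sequence cofinal in $\Delta$.

The background theory is $\mathrm{ZF}+\mathrm{DC}+\AD$ throughout.

\section{Captured Pointclasses}

Fix a nonempty $\Delta\subseteq\Pow(\R)$ that contains every set projective in finitely
many of its members, real parameters allowed. A \emph{bound} is a pointclass
$\Gamma=\bS^1_2(B)$ with $B\in\Delta$. A bound is closed under $\exists^\R$ and under
countable unions and intersections, and it has a universal set in $\Delta$. By Wadge's
lemma, either $\Delta$ is the union of an increasing $\omega$-sequence of bounds, or every
countable subset of $\Delta$ lies in one bound. We say that $\Delta$ has \emph{countable}
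or \emph{uncountable cofinality} accordingly.

\begin{definition}
A $\Sigma_1$ formula has the form $\exists A\in\Delta\,(\HC,\in,A,\vec B)\models\chi(u)$.
A $\Sigma_{n+1}$ formula has the form $\exists A\in\Delta\,\neg\varphi$, where $\varphi$ is
$\Sigma_n$. For formulas whose free variables are all real we need two variants. Let
$\Sigma^\R_1=\Sigma^+_1=\Sigma_1$, and with $v$ ranging over $\R$ let
\begin{itemize}
\item $\Sigma^\R_{n+1}$ consist of all $\exists v\,\neg\varphi$ with $\varphi\in\Sigma^\R_n$,
\item $\Sigma^+_2$ consist of all $\exists v\,(\varphi_1\wedge\neg\varphi_2)$ with
$\varphi_1,\varphi_2\in\Sigma_1$,
\item $\Sigma^+_{n+1}$, for $n\geq2$, consist of all $\exists v\,\neg\varphi$ with
$\varphi\in\Sigma^+_n$.
\end{itemize}
A real $x$ is in $\OD_n$ if there are $\alpha<\omega_1$ and a $\Sigma_n$ formula $\varphi$
such that, for every $w\in\WO$ of length $\alpha$, $x$ is the unique real satisfying
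$\varphi(x,w)$. The sets $\OD^\R_n$ and $\OD^+_n$ are defined in the same way.
\end{definition}

Premice are those of \cite{FSIT,Outline}. They are countable, and are built over a real or
over a countable self-wellordered set $a$. We write $o(M)$ for the height of $M$,
$M|\beta$ for its level of height $\beta$, $M\|\beta$ for that level without its top
extender, and $J(M)$ for the next level after $M$. Two premice are \emph{lined up} if one is
an initial segment of the other. An ordinal $\gamma$ is a \emph{strong cutpoint} of $M$ if
no $E$ on the $M$-sequence has $\crit(E)\leq\gamma<\lh(E)$.

An \emph{$\omega$-premouse} over $a$ is a sound premouse that projects to $a$. It is an
\emph{$\omega$-mouse} if it is $\omega_1$-iterable, which under $\AD$ is the same as
$(\omega_1+1)$-iterable. When no base is indicated it is empty. The $\omega$-mice over $a$
are lined up. Each has a unique normal strategy $\Sigma_M$, which we identify with the set
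of reals coding its graph. By \cite{Stacks}, $\Sigma_M$ extends to a strategy for countable
stacks of normal trees, where one may pass to an initial segment between rounds.

Any other iterable premouse is understood to come with such a strategy for stacks, and its
iterates get the tail strategies. A \emph{descendant} of $K$ is an initial segment of an
iterate of $K$, possibly $K$ itself. A \emph{proper descendant} is a descendant of a proper
initial segment of an iterate. A real in a descendant of $K$ is in $K$. There is no
infinite sequence in which each term is a proper descendant of the preceding one.

We use the following standard facts; see \cite{Outline,TWMS}.

\begin{facts}\label{facts}
Let $K$ be an iterable premouse over a real.
\begin{enumerate}
\item If $\gamma$ is a strong cutpoint and $g\subseteq\Col(\omega,\gamma)$ is generic over
$K$, then $K[g]$ is a premouse over a real $y_g$ coding $K|\gamma$ and $g$. Its levels are
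the $(K|\beta)[g]$, and its iterations correspond to those of $K$ above $\gamma$.
\item Suppose that $\eta$ is a cardinal of $K$ that is Woodin in some level $S$, and let
$v\in\R$. There is an iteration of $K$, based on $K|\eta$, after which $v$ is generic for
the extender algebra $\B$ over the image of every such $S$. The forcing
$\B\times\Col(\omega,\eta)$ is equivalent to $\Col(\omega,\eta)$, and when (1) is applied
to it the new base computes $v$.
\item Let $\sigma(u)$ be a first order statement about a real $u$. If a descendant of $K$
has a proper initial segment satisfying $\sigma(u)$, then so does $K$. If $V$ is the least
such segment, then $\rho_1(J(V))=\omega$. More generally, if $\sigma$ has parameters in
$K|\gamma^{+K}$ and $\gamma^{+K}<o(K)$, then the least such $V$ with $J(V)\pins K$ lies
below $\gamma^{+K}$.
\item (Condensation.) If $R\pins K$, $\pi:\bar R\to R$ is elementary,
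$\crit(\pi)=\rho_\omega(\bar R)$, and $R|\crit(\pi)$ is passive, then $\bar R\pins R$.
\end{enumerate}
\end{facts}

None of our formulas will mention the base of a premouse. So by homogeneity their truth in
$K[g]$, with parameters from $K$, does not depend on $g$.

An $\omega$-mouse $M$ is \emph{$\Gamma$-iterable} if $\Sigma_M\in\Gamma$, and
\emph{$\Delta$-iterable} if $\Sigma_M\in\Delta$. For a bound $\Gamma$, this property passes
to initial segments that are $\omega$-mice, pulls back under copying, and is unaffected by
the translation in Fact \ref{facts}(1). The reason is that each of these operations defines
one strategy positively from another by an existential real quantifier and
$\boldsymbol\Pi^1_1$ conditions. Let $\Lp^\Gamma(a)$ be the stack of the $\Gamma$-iterable
$\omega$-mice over $a$.

\begin{definition}\label{captured}
$\Delta$ is \emph{captured} if the following hold for every $A\in\Delta$.
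\begin{itemize}
\item[(S)] $A$ has a scale whose sequence of prewellorders is coded by a set in $\Delta$.
\item[(C)] There are a tree $T$ with $p[T]=A$ and a bound $\Gamma$ such that
$\R\cap L[T,y]\subseteq\Lp^\Gamma(y)$ for a Turing cone of $y$.
\end{itemize}
\end{definition}

From now until Section \ref{examples}, $\Delta$ is captured.

\begin{lemma}\label{lp}
Let $\Gamma$ be a bound.
\begin{enumerate}
\item $\Lp^\Gamma(a)$ satisfies $\ZFm$, and it is a proper initial segment of every
$\omega$-mouse over $a$ that is not $\Gamma$-iterable.
\item There is a bound $\Gamma^*$ such that, for a cone of $y$, some $\Gamma^*$-iterable
$\omega$-mouse over $y$ is not $\Gamma$-iterable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stack is countable, and each tree on it is a tree on one of its projecting levels.
So it has a strategy in $\Gamma$. If it projected, it would be one of its own proper levels.
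Both assertions follow.

(2) Apply (C) to $\{(y,r): r\notin\Lp^\Gamma(y)\}$, obtaining $T$ and $\Gamma^*$. By
absoluteness $L[T,y]$ contains a real outside $\Lp^\Gamma(y)$.
\end{proof}

A \emph{code} is a real $z$ that codes a $\Delta$-iterable $\omega$-mouse $M_z$ over a real
and a continuous function $f_z$. Put $D_z=f_z^{-1}[\Sigma_{M_z}]$. Being a code is
$\Sigma_1$. Since strategies are unique, a $\Sigma_1$ statement about $D_z$ is $\Sigma_1$ in
the code $z$. By Lemma \ref{lp}(2) and Wadge's lemma, every set in $\Delta$ is some $D_z$.

For $n\geq2$, the class $\Sigma_n^+$ is closed under conjunction and disjunction with
$\Sigma_1$ formulas and with their negations. So replacing quantifiers over $\Delta$ by
quantifiers over codes turns a $\Sigma_n$ formula into a $\Sigma^+_n$ formula. Hence
\[
\OD^\R_n\subseteq\OD_n\subseteq\OD^+_n .
\]

\section{Ladder Mice}\label{ladders}

\begin{definition}
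A \emph{rung} is a pair $(S,\eta)$ such that $S$ is a premouse, $\eta<o(S)$ is a Woodin
cardinal and a strong cutpoint of $S$, $S$ is $\eta$-sound, and $\rho_\omega(S)\leq\eta$.
Thus $S$ is an $\omega$-premouse over $S|\eta$, and we call the rung $\Gamma$-iterable or
$\Delta$-iterable if it is so over that base. It is a rung \emph{of} $K$ if $S\ins K$ and
$\eta$ is a cardinal of $K$.

An iterable premouse $K$ is a \emph{ladder above $\gamma$} if for every bound $\Gamma$
there is a rung $(S,\eta)$ of $K$, with $\eta>\gamma$, that is not $\Gamma$-iterable.

For $n\geq1$, $K$ is \emph{$n$-big} if it has at least $n-1$ Woodin cardinals and is a
ladder above the first $n-1$ of them. It is \emph{minimal} $n$-big if, in addition, no
proper descendant is $n$-big. An $\omega$-mouse is \emph{$n$-small} if it has a strategy
for stacks under which no descendant is $n$-big. It is \emph{$0$-small} if it is
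$\Delta$-iterable.

$K$ is \emph{clean} if every rung $(S,\eta)$ with $S$ a proper descendant of $K$ is
$\Delta$-iterable.
\end{definition}

\begin{remarks}\label{rems}\
\begin{enumerate}
\item A single iterable rung that is not $\Delta$-iterable is a ladder. So minimal $1$-big
premice are clean.
\item Suppose that $\crit(E)\leq\eta<\lh(E)$ and that $\eta$ is Woodin in $M\|\lh(E)$. Then
$\eta$ is Woodin in the ultrapower by $E$, so $\crit(E)$ is a limit of Woodin cardinals of
$M|\eta$. In particular, the first $n$ Woodin cardinals of a premouse are strong cutpoints.
\item When we iterate a rung $(S,\eta)$ below $\eta$, we use the least degree $k$ with
$\rho_{k+1}(S)\leq\eta$. Otherwise we use degree $0$. With this convention the iteration
maps we use send rungs to rungs. By copying, if the image of a rung is $\Gamma$-iterable,
then so is the rung. These maps therefore preserve being minimal $n$-big.
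\item If $K$ is minimal $n$-big, $n\geq2$, and $g$ collapses its least Woodin cardinal, then
$K[g]$ is minimal $(n-1)$-big.
\end{enumerate}
\end{remarks}

Here is the main theorem.

\begin{theorem}\label{main}
Let $\Delta$ be captured and let $n\geq0$.
\begin{enumerate}
\item If some $\omega$-mouse is not $n$-small, and $P$ is the least such, then
\[
\OD^\R_{n+1}=\OD_{n+1}=\OD^+_{n+1}=\R\cap P.
\]
\item Otherwise every real that is in a mouse is in $\OD^\R_{n+1}$.
\end{enumerate}
Consequently, if every ordinal definable real is in a mouse, then the three sets are equal
and form a mouse set. They consist of the reals that lie in $n$-small $\omega$-mice.
\end{theorem}

It has two halves.

\begin{theorem}\label{smalldef}
Every real in an $n$-small $\omega$-mouse is in $\OD^\R_{n+1}$.
\end{theorem}

\begin{theorem}\label{defbig}
If the $\omega$-mouse $P$ is not $n$-small, then $\OD^+_{n+1}\subseteq P$.
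\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from its two halves]
In case (1), each real of $P$ lies in $J(M)$ for some $\omega$-mouse $M\pins P$. The
$\omega$-mouse $J(M)$ is $n$-small, because $M$ is and $J(M)$ has no uncountable cardinal.
So $\R\cap P\subseteq\OD^\R_{n+1}\subseteq\OD^+_{n+1}\subseteq P$. Case (2) is immediate.
For the last assertion in case (2), note that $\Delta$ is ordinal definable, being an
initial segment of the Wadge hierarchy. So all three sets consist of the reals of the stack
of all $\omega$-mice, which is countable and iterable.
\end{proof}

Theorem \ref{smalldef} is proved in Section \ref{comparison}, and the case $n=0$ of
Theorem \ref{defbig} in Section \ref{witnesses}. For $n\geq1$ we need a quasi-correctness
theorem. Its statement depends on the shape of minimal ladders.

\begin{lemma}\label{shape}
Let $K$ be minimal $1$-big over a real.
\begin{enumerate}
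\item If $\Delta$ has uncountable cofinality, then there is $\eta$ such that $(K,\eta)$ is a
rung that is not $\Delta$-iterable. For any such $\eta$ we have $\eta^{+K}<o(K)$.
\item If $\Delta$ has countable cofinality, then $K$ is a ladder above every $\gamma<o(K)$,
by rungs that are proper initial segments of $K$.
\end{enumerate}
\end{lemma}

Let $K$ be minimal $n$-big. By Remark \ref{rems}(4), the lemma describes $K$ above its first
$n-1$ Woodin cardinals. If $\Delta$ has uncountable cofinality, let $K^-=K|\eta^{+K}$, for
any $\eta$ as in (1). If $\Delta$ has countable cofinality, let $K^-=K|\delta^{+K}$, where
$\delta$ is the $(n-1)$-st Woodin cardinal of $K$, or $\delta=\omega$ when $n=1$. In both
cases $K^-\pins K$ and $K^-\models\ZFm$.

The case in which $n=1$ and $\Delta$ has countable cofinality will be called
\emph{exceptional}. Say that $K$ \emph{reaches} $\Gamma$ if some real of $K$ codes a
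$\Delta$-iterable $\omega$-mouse over a real that is not $\Gamma$-iterable. Say that $\Gamma$
\emph{suffices} for the statement $\exists v\,(\varphi_1\wedge\neg\varphi_2)$ if the
statement holds with the set quantifier of $\varphi_1$ restricted to $\Gamma$.

\begin{theorem}[Quasi-correctness]\label{qc}
Let $n\geq1$ and let $\varphi$ be $\Sigma^+_{n+1}$. There is a first order formula $\theta$
such that for every minimal $n$-big $K$ over a real, and every real $u\in K$,
\[
\varphi(u)\iff K^-\models\theta(u).
\]
In the exceptional case, the implication from left to right is asserted only when $K$
reaches a bound that suffices for $\varphi(u)$.
\end{theorem}

Lemma \ref{shape} and Theorem \ref{qc} are proved in Section \ref{mainproof}. The next lemma
lets us meet the proviso.

\begin{lemma}\label{cut}
In the exceptional case, let $K$ be minimal $1$-big over a real and let $\gamma$ be a
successor cardinal of $K$. Then $K$ has a nondropping iterate $K'$ such that $\gamma$ is a
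strong cutpoint of $K'$, and every proper level of $K'|\gamma^{+K'}$ is a level of $K$.
If $g\subseteq\Col(\omega,\gamma)$ is generic over $K'$, then $K'[g]$ is minimal $1$-big. It
reaches $\Gamma$ whenever some rung of $K$ of height less than $\gamma$ is not
$\Gamma$-iterable.
\end{lemma}

\begin{proof}
Build a normal tree by always using the shortest extender $E$ of the last model with
$\crit(E)\leq\gamma<\lh(E)$. As $\gamma$ is a successor cardinal,
$\crit(E)<\gamma\leq\nu(E)$. So each extender is applied to $K$ without a drop. The process
is finite, since otherwise the tree would have no cofinal branch. Let $K'$ be its last model.
The length of the first extender used is a cardinal of $K'$ above $\gamma$, which gives the
agreement with $K$. By Lemma \ref{shape}(2), $K'$ is a ladder above $\gamma$, so $K'[g]$ is
minimal $1$-big. A rung $(S,\eta)$ as in the last sentence is $\Delta$-iterable and is
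countable in $K'[g]$. So $K'[g]$ contains a code for $S[h]$, for some generic
$h\subseteq\Col(\omega,\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{defbig} for $n\geq1$]
Let $\varphi$ and $\alpha$ witness that $x\in\OD^+_{n+1}$. For $w$ of length $\alpha$ we have
\[
x(k)=l\iff\exists x'\exists w'\,\bigl(w'\cong w\wedge\varphi(x',w')\wedge x'(k)=l\bigr),
\]
and the right side is $\Sigma^+_{n+1}$. In the exceptional case, one bound $\Gamma$ suffices
for all these true statements at once.

$P$ has an $n$-big descendant, and hence a minimal one. Iterate its least total measure
until the critical point is above $\alpha$, and call the result $K$. In the
non-exceptional case let $K'=K$, and let $\gamma>\alpha$ be a successor cardinal below that
critical point. It is a strong cutpoint. In the exceptional case take a successor cardinal
$\gamma$ above $\alpha$ and above a rung that is not $\Gamma$-iterable, and get $K'$ from
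Lemma \ref{cut}.

For every generic $g\subseteq\Col(\omega,\gamma)$, the premouse $K'[g]$ is minimal $n$-big
and contains some $w$ of length $\alpha$. By Theorem \ref{qc}, $x$ is definable over a proper
level of $K'[g]$, so $x\in K'[g]$. Using two mutually generic filters we get $x\in K'$.
Therefore $x\in P$.
\end{proof}

\section{Mouse Witnesses for $\Sigma_1$}\label{witnesses}

Let $H$ be a passive premouse of height $\eta$ with no Woodin cardinals. A
\emph{$Q$-structure for $H$} is a premouse $Q$ with $H\ins Q$ such that either $Q=H$ or
$(Q,\eta)$ is a rung, and such that some set definable over $Q$ is a bounded subset of $\eta$
missing from $H$, or a counterexample to the Woodinness of $\eta$. Two $Q$-structures for $H$
that are lined up are equal.

Suppose that $H$ is an initial segment of the last model $N$ of a normal tree on an
$\omega$-mouse, and that the extenders used have length less than $\eta$. Then $N$ is
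$\eta$-sound and projects below $\eta$. By Remark \ref{rems}(2), some initial segment of $N$
is therefore a $Q$-structure for $H$. We also use branch uniqueness
\cite[Section 6]{Outline}: if $H$ is the common part $M(\cT)$ of a normal tree $\cT$ of limit
length on an $\omega$-mouse, then a given $Q$-structure for $H$ is an initial segment of
$M^\cT_b$ for at most one cofinal wellfounded branch $b$.

\begin{lemma}\label{strategy}
For every bound $\Gamma$ there is a bound $\Gamma'$ with the following property. If an
$\omega$-mouse $M$, over any base, is not $\Gamma'$-iterable, then there is a rung $(S,\eta)$
that is not $\Gamma$-iterable, with $S$ a descendant of $M$.
\end{lemma}

\begin{proof}
Let $\Gamma=\bS^1_2(B)$, and suppose that all such rungs are $\Gamma$-iterable. We describe
$\Sigma_M$ by a fixed projective formula in $B$ and a code for $M$. Let $\cT$ be a tree of
limit length according to $\Sigma_M$.

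If $M(\cT)$ has no Woodin cardinal, then $\Sigma_M(\cT)$ is the unique cofinal wellfounded
branch whose model has, as an initial segment, a $Q$-structure for $M(\cT)$ that is either
$M(\cT)$ itself or $\Gamma$-iterable.

Otherwise let $\eta$ be the least Woodin cardinal of $M(\cT)$. Let $\alpha$ be least with
$\lh(E_\alpha)>\eta$, and let $Q\ins M^\cT_\alpha$ be the $Q$-structure for $M(\cT)|\eta$.
Then $E_\alpha$ is on the sequence of $Q$. By Remark \ref{rems}(2),
$\crit(E_\beta)>\eta$ for all $\beta\geq\alpha$. Since $Q$ projects to $\eta$ or below, the
part of $\cT$ from $\alpha$ on is a tree on $Q$ above $\eta$. It follows the unique strategy
of the rung $(Q,\eta)$, which is in $\Gamma$.
\end{proof}

By adding predicates for subformulas, we can write each $\Sigma_1$ formula $\varphi(u)$ as
$\exists A\in\Delta\,\psi(A,u)$. Here $\psi$ is $\forall v\exists v'\,\chi(A,u,v,v')$, and
$\chi$ is arithmetical, with $A$ applied only to reals recursive in $(u,v,v')$. The set
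quantified in the original formula is a continuous preimage of $A$. When $\varphi$ is
$\exists z\,\varphi'(z,u)$, we arrange that the restriction of $A$ to the constant reals codes
a real $z_A$, and that $\psi(A,u)$ implies $\varphi'(z_A,u)$.

\begin{definition}
A premouse $W\models\ZFm$ is a \emph{witness} for $\varphi(u)$ if it has a Woodin cardinal
$\delta$, and there are a transitive model $N\in W$ of $\ZFm$ and trees $T,U\in N$, such that
$u,W|\delta\in N$ and
\[
N\models\text{``$\Col(\omega,\delta)$ forces that $p[T]=\R\setminus p[U]$ and $\psi(p[T],u)$''.}
\]
\end{definition}

\begin{lemma}\label{wsound}
Suppose that a $\Gamma$-iterable $\omega$-mouse over a real $y\geq_Tu$ has a witness for
$\varphi(u)$ as a proper level, and let $W$ be the least. Then there is $A\in\Gamma$ with
$\psi(A,u)$ and $z_A\in W$.
\end{lemma}

\begin{proof}
$M=J(W)$ is a $\Gamma$-iterable $\omega$-mouse. It is its own $\Sigma_1$ hull, and $\delta$
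is Woodin in it. Let $A$ be the union of the sets $p[i(T)]$, and $A'$ the union of the sets
$p[i(U)]$, where $i$ ranges over the nondropping normal iteration maps given by $\Sigma_M$.
Then $A\in\Gamma$.

Compare two nondropping iterates of $M$. A nondropping iterate has just one proper level that
is a witness, namely its last, and a dropping iterate has none. So the comparison reaches a
common model without drops on the main branches. The two resulting embeddings of $M$ agree,
since $M$ is its own $\Sigma_1$ hull. Hence $A\cap A'=\emptyset$.

By Fact \ref{facts}(2), every real $v$ lies in $i(N)[h]$ for some such $i$ and some generic
$h\subseteq\Col(\omega,i(\delta))$. In that model the projection of $i(T)$ is the trace of
$A$. So there is $v'$ with $\chi(A,u,v,v')$. Finally, $z_A$ is computed from $T$ in $N$.
\end{proof}

\begin{lemma}\label{wexist}
For every $A\in\Delta$ and every $\varphi$ there are a bound $\Gamma$ and a real $z_0$ such that, if
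$y\geq_T(z_0,u)$ and $\psi(A,u)$ holds, then a proper level of $\Lp^\Gamma(y)$ is a witness
for $\varphi(u)$.
\end{lemma}

\begin{proof}
Apply (C) to the join of $A$, its complement, and $\{(u,v,v'):\chi(A,u,v,v')\}$. This gives
a tree $T^*$ and a bound $\Gamma_0$. By Lemmas \ref{lp}(2) and \ref{strategy}, there is a
bound $\Gamma$ such that, for a cone of $y$, some $\Gamma$-iterable $\omega$-mouse $M$ over $y$
has a descendant $S$ for which some rung $(S,\eta)$ is not $\Gamma_0$-iterable. Let $z_0$ be
a base for both cones, and fix $y,u,M,S,\eta$.

Put $H=S|\eta$ and $W=\Lp^{\Gamma_0}(H)$, so that $W\pins S$. For every
$g\subseteq\Col(\omega,\eta)$ generic over $S$,
\[
\R\cap L[T^*,y_g]\subseteq\Lp^{\Gamma_0}(y_g)=W[g].
\]
So every subset of $\eta$ in $L[T^*,H]$ is in all the $W[g]$, and hence in $W$.

Let $T$ and $U$ be the trees for $A$ and its complement derived from $T^*$. Generics over
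$L[T^*,H]$ for $\Col(\omega,\eta)$ exist in $V$. By absoluteness, this forcing therefore forces
that $T$ and $U$ project to complements and that $\psi(p[T],u)$. In $L[T^*,H]$, take an
elementary substructure of a large $H_\vartheta$ that has size $\eta$ and includes
$H\cup\{H,T,U\}$. Its transitive collapse $N$ is coded by a subset of $\eta$, so $N\in W$.
Thus $W$ is a witness. By Fact \ref{facts}(3), some proper level of $M$ is one too.
\end{proof}

A second Woodin cardinal removes the parameter $z_0$.

\begin{definition}
$K$ \emph{certifies} $\varphi(u)$ if there is $V\models\ZFm$ such that $u\in V$,
$J(V)\pins K$, and for some Woodin strong cutpoint $\eta$ of $V$, some condition in
$\Col(\omega,\eta)$ forces over $V$ that $V[g]$ is a witness for $\varphi(u)$.
\end{definition}

\begin{lemma}\label{cert}
Let $K$ be an iterable premouse over a real.
\begin{enumerate}
\item If $K$ is clean and certifies $\varphi(u)$, then $\varphi(u)$ holds. If moreover
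$\varphi$ is $\exists z\,\varphi'(z,u)$, then $\varphi'(z,u)$ holds for some $z\in K$.
\item Suppose that $\psi(A,u)$ holds, and let $\Gamma$ be given by Lemma \ref{wexist}. If
$(S,\eta)$ is a rung that is not $\Gamma$-iterable, $u\in S$, and $S$ is a descendant of $K$,
then $K$ certifies $\varphi(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the least $V$ as in the definition. Then $J(V)$ projects to $\omega$, so
$(J(V),\eta)$ is a rung, and it is $\Delta$-iterable because $K$ is clean. As $J(V)$ is
countable in $K$, there is in $K$ a filter $g$ generic over it that contains the given
condition. Apply Lemma \ref{wsound} to $J(V)[g]$. The real $z_A$ is in $V[g]$, and so in $K$.

(2) Iterate $S$ to $S'$ so as to make $z_0$ generic. For a suitable $g$, $S'[g]$ is an
$\omega$-mouse over a real $y\geq_T(z_0,u)$, and it is not $\Gamma$-iterable. So
$\Lp^\Gamma(y)\pins S'[g]$. By Lemma \ref{wexist}, $S'$ certifies $\varphi(u)$. By Fact
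\ref{facts}(3), so does $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{defbig} for $n=0$]
Call a premouse \emph{rich} if for every bound $\Gamma$ it has a descendant that is a rung and
is not $\Gamma$-iterable. By Lemma \ref{strategy}, $P$ is rich. Choose a rich descendant $K$
of $P$ that has no rich proper descendant. A rung that is not $\Delta$-iterable is rich, so
all descendants of $K$ are clean.

Let $\varphi$ and $\alpha$ witness that $x\in\OD_1$. The statements
$\exists x'\exists w'\,(w'\cong w\wedge\varphi(x',w'))$, for $w$ of length $\alpha$, are
all made true by a single set $A$. Let $\Gamma$ be given by Lemma \ref{wexist}. Choose a
descendant of $K$ that is a rung and is not $\Gamma$-iterable. Iterate its least total measure
past $\alpha$, obtaining $S$, and let $\gamma>\alpha$ be a successor cardinal of $S$ below the
new critical point. For every generic $g\subseteq\Col(\omega,\gamma)$, the two parts of Lemma
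\ref{cert} give $x\in S[g]$. So $x\in S$, and $x\in P$.
\end{proof}

\section{Main Proof}\label{mainproof}

We derive Theorem \ref{qc} from Lemma \ref{shape} and the following lemma, and then prove the
two lemmas.

\begin{lemma}\label{pitwo}
Suppose that $\Delta$ has countable cofinality, and let $\varphi(v,u)$ be $\Sigma_1$. There is
a first order formula $\tau$ such that for every minimal $1$-big $K$ over a real, and every
real $u\in K$,
\[
\forall v\,\varphi(v,u)\iff K|\omega_1^K\models\tau(u).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{qc}]
We use induction on $n$. For $n=1$, write $\varphi(u)$ as
$\exists v\,(\varphi_1(v,u)\wedge\neg\varphi_2(v,u))$.

\emph{Case 1: $n=1$ and $\Delta$ has uncountable cofinality.} Here $K^-=K|\eta^{+K}$. Let
$g\subseteq\Col(\omega,\eta)$ be generic over $K$. We claim that a $\Sigma_1$ statement about
a real $v\in K[g]$ is true if and only if $K^-[g]$ certifies it.

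One direction is Lemma \ref{cert}(1). For the other, choose an $\omega$-mouse $M\pins K[g]$
with $v\in M$. Then $M$ is $\Delta$-iterable, because $K$ is clean, while $K[g]$ is not. A
normal tree on $K[g]$ is either a tree on $M$ or a tree above $M$. So $K[g]$ is not
$\Delta$-iterable as an $\omega$-mouse over $M$. By Lemmas \ref{strategy} and \ref{cert}(2),
$K[g]$ certifies every true $\Sigma_1$ statement about $v$. By Fact \ref{facts}(3), it does so
below $\omega_1^{K[g]}=o(K^-)$. This proves the claim.

Let $\theta(u)$ say that the collapse of the largest cardinal forces: ``there is $v$ such that
I certify $\varphi_1(v,u)$ and do not certify $\varphi_2(v,u)$''. By the claim, $\theta(u)$
implies $\varphi(u)$. Conversely, if $v$ witnesses $\varphi(u)$, then iterate $K$ below $\eta$
to make $v$ generic. The claim applies to the iterate, so by homogeneity the image of $K^-$
satisfies $\theta(u)$. By elementarity, so does $K^-$.

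\emph{Case 2: $n=1$ and $\Delta$ has countable cofinality.} Let $\varphi_3(v,u,m)$ be the
following $\Sigma_1$ formula: either $\varphi_2(v,u)$ holds, or $m$ codes a $\Delta$-iterable
$\omega$-mouse $M$ over a real and no set in $\bS^1_2(\Sigma_M)$ makes $\varphi_1(v,u)$ true.
Let $\tau$ be given by Lemma \ref{pitwo} for $\varphi_3$. Let $\theta(u)$ say that for some $m$,
the statement ``$m$ codes a $\Delta$-iterable $\omega$-mouse over a real'' is certified and
$\tau(u,m)$ fails.

By Lemmas \ref{cert} and \ref{pitwo}, $K^-\models\theta(u)$ holds exactly when $K$ contains a code for
such a mouse $M$ for which $\bS^1_2(\Sigma_M)$ suffices for $\varphi(u)$. If $M$ is not
$\Gamma$-iterable, then $\Gamma\subseteq\bS^1_2(\Sigma_M)$ by Wadge's lemma. So $\theta$ is
as required.

\emph{Case 3: $n\geq2$.} Write $\varphi(u)$ as $\exists v\,\neg\varphi'(v,u)$, and let
$\theta'$ be given by the induction hypothesis for $\varphi'$. Let $\theta(u)$ say that the
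collapse of the least Woodin cardinal forces $\exists v\,\neg\theta'(v,u)$.

If $\Delta$ has countable cofinality, fix a real $z^*$ coding a sequence of $\Delta$-iterable
$\omega$-mice over reals whose strategies lie in no single bound. Otherwise let $z^*=0$. Given
a real $v$, iterate $K$ below its least Woodin cardinal to make $(v,z^*)$ generic. Let
$i:K\to K'$ be the map, and choose a collapse generic $g$ with $v,z^*\in K'[g]$. Then $K'[g]$
is minimal $(n-1)$-big, we may take $(K'[g])^-=i(K^-)[g]$, and $z^*$ ensures that the proviso
is met. So $\theta'$ correctly defines $\varphi'$ on the reals of $K'[g]$.

If $K^-\models\theta(u)$, do this with $v=0$. Then $K'[g]$ contains a witness to $\varphi(u)$.
If $\varphi(u)$ holds, do it with a witness $v$. Then $K^-\models\theta(u)$, by homogeneity
and elementarity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{shape}]
(1) $K$ has only countably many rungs, so one of them, $(S,\eta)$, is not $\Delta$-iterable. By
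minimality $S=K$. For any such $\eta$, the proper levels of $K$ above $\eta$ that project to
$\eta$ are $\Delta$-iterable rungs. So they are all $\Gamma$-iterable for one bound $\Gamma$,
and they lie in $\Lp^\Gamma(K|\eta)\pins K$.

(2) Let $\Delta=\bigcup_j\Gamma_j$, where the bounds $\Gamma_j$ increase. We first show that for
each $\eta$, the rungs of $K$ at $\eta$ are all $\Gamma_j$-iterable for a single $j$. Suppose
that this fails for $\eta$.

Let $u_j$ code a $\Delta$-iterable $\omega$-mouse over a real that is not $\Gamma_j$-iterable.
Let $\varphi(u)$ say that $u$ codes a $\Delta$-iterable $\omega$-mouse over a real. Lemma
\ref{wexist} gives a bound $\Gamma^*_j$ and a cone base for $\varphi(u_j)$. Let $z$ code all the
$u_j$ and all these bases. Iterate $K$ below $\eta$ to make $z$ generic, obtaining $K'$ and
$\eta'$.

Fix $j$. Some rung $(S,\eta')$ of $K'$ is not $\Gamma_j^*$-iterable. So there are levels
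$V\pins R\pins S$ with $\rho_\omega(R)=\eta'$, and a condition
$(p,q)\in\B\times\Col(\omega,\eta')$ with $z$ satisfying $p$, that forces the extension of $V$
to be a witness for $\varphi(\dot u_j)$. Here $\dot u_j$ is read off from the generic real. In
$S$, where $\eta'$ is inaccessible, take $X\prec R$ with $V,p,q\in X$ and
$X\cap\eta'=\bar\eta<\eta'$. Let $\bar R$ be its collapse. Then $\bar\eta$ is a cardinal of
$K'$, and $\bar R\pins K'|\eta'$ by condensation. So $(\bar R,\bar\eta)$ is a rung of
$K'|\eta'$.

The real $z$ satisfies $p$ and the axioms of the extender algebra of $\bar R$, so it is generic
over $\bar R$. Hence a collapse extension of $\bar R[z]$ has a witness for $\varphi(u_j)$ as a
proper level. If $\bar R$ were $\Gamma_j$-iterable, then by Lemma \ref{wsound} the mouse coded by
$u_j$ would be $\Gamma_j$-iterable too. So $\bar R$ is not. As $j$ was arbitrary, $K'|\eta'$ is a
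ladder, contradicting the minimality of $K$.

The rungs $(K,\eta)$, if there are any, are thus all $\Gamma_j$-iterable for one $j$, since a
strategy above the least such $\eta$ works above the others. So we may ignore them. Now suppose
that $K$ is not a ladder above $\gamma<o(K)$. By what we have shown, there are
$\eta_0<\eta_1<\cdots\leq\gamma$ such that some rung of $K$ at $\eta_j$ is a proper level and is
not $\Gamma_j$-iterable. Then $K|\sup_j\eta_j$ is a ladder, again contradicting minimality.
\end{proof}

The rest of the section proves Lemma \ref{pitwo}. Fix $\varphi$ and $u$. Let
$X=\{v:\neg\varphi(v,u)\}$. For a bound $\Gamma$, let $X_\Gamma$ be the set of $v$ such that no
set in $\Gamma$ makes $\varphi(v,u)$ true. Then $X_\Gamma\in\Delta$ and
$X=\bigcap_\Gamma X_\Gamma$. We say that a real is \emph{generic over} a rung $(S,\eta)$ if it is
generic over $S$ for the extender algebra at $\eta$.

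\begin{definition}
A code $z$ is \emph{valid} if $D_z$ codes a set $X_z$ together with a scale
$\langle\sigma^z_i:i<\omega\rangle$ on it, and for some bound $\Gamma$ the following hold.
\begin{enumerate}
\item $X_\Gamma\subseteq X_z$.
\item Suppose that $(S,\eta)$ is a rung over a real, that $z\in S$, and that
$\Lp^\Gamma(y_g)\ins S[g]$ for all generic $g\subseteq\Col(\omega,\eta)$. Then each
$\sigma^z_i$ takes only countably many values on the members of $X_z$ that are generic over
$(S,\eta)$.
\end{enumerate}
\end{definition}

Both clauses are projective in $\Sigma_{M_z}$ and a set that generates $\Gamma$. So validity is
a $\Sigma_1$ property of $(z,u)$.

\begin{lemma}\label{valid}
For every bound $\Gamma_0$ there is a valid code $z$ with $X_z=X_{\Gamma_0}$.
\end{lemma}

\begin{proof}
By (S), $X_{\Gamma_0}$ has a scale in $\Delta$. Let $E_i$ be the equivalence relation of having
the same $i$-th norm, with the complement of $X_{\Gamma_0}$ as one more class. Under $\AD$ there
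is no perfect set of $E_i$-inequivalent reals. Apply (C) to the join of the $E_i$ and their
complements, obtaining a tree $T$ and a bound $\Gamma\supseteq\Gamma_0$. Let $z$ be a code for
the set and its scale, chosen in the resulting cone.

Let $(S,\eta)$ be as in clause (2), and let $N=L[T,S|\eta]$. As in the proof of Lemma
\ref{wexist}, $\Pow(\eta)\cap N\subseteq S$. So a real generic over $(S,\eta)$ is $\B$-generic
over $N$. Generic extensions of $N$ compute $E_i$ correctly from $T$.

Now we run Hjorth's argument. Let $D\in N$ be the set of $p\in\B$ such that $(p,p)$ forces the
two generic reals to be $E_i$-equivalent. Suppose that no condition below $p_\emptyset$ is in $D$.
Then we can build a binary tree of conditions $p_s$ such that $(p_{s0},p_{s1})$ forces
inequivalence and any two branches are mutually generic over $N$. This gives a perfect set of
inequivalent reals. So $D$ is dense. Any two generic reals below the same $p\in D$ are
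equivalent, since there is a third that is mutually generic with each. As $D$ is countable,
clause (2) follows.
\end{proof}

A \emph{constraint} is a tuple of reals $c=(z_0,\dots,z_k;r)$. Suppose that the $z_j$ are valid.
A real $v$ \emph{obeys} $c$ if
\[
v\in X_{z_0}\cap\dots\cap X_{z_k},\qquad v\restr k=r\restr k,\qquad
\sigma_i^{z_j}(v)=\sigma_i^{z_j}(r)\ \text{ for } i,j<k.
\]
Two reals that obey $c$ \emph{match} if they agree on their first $k+1$ values and on the norms
$\sigma_i^{z_j}$ for $i,j\leq k$. Let $\Cov(S,\eta,c,e)$ say that
\begin{itemize}
\item $z_0,\dots,z_k$ are valid,
\item the real $e$ codes a countable, possibly empty, set of reals that obey $c$, and
\item every real that obeys $c$ and is generic over $(S,\eta)$ matches a member of $e$.
\end{itemize}
This is a $\Sigma_1$ statement about $u$, $c$, $e$ and any real coding $(S,\eta)$.

\begin{definition}\label{refute}
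A premouse $V\models\ZFm$ over a real, with $u,c\in V$, \emph{refutes} $c=(z_0,\dots,z_k;r)$ if
there are a rung $(S,\eta)$ of $V$, a strong cutpoint $\gamma$ of $V$ with
$o(S)<\gamma<o(V)$, and a condition in $\Col(\omega,\gamma)$ that forces the following over $V$.
There is $e$ such that
\begin{enumerate}
\item $V[g]$ certifies $\Cov(S,\eta,c,e)$, and
\item for every member $r'$ of $e$, there are a real $z$ and a proper level of $V[g]$ that
refutes $(z_0,\dots,z_k,z;r')$.
\end{enumerate}
\end{definition}

Clause (2) refers to refutation only through the satisfaction relation for set structures. So
the diagonal lemma gives a single first order formula with this meaning. Let $\tau(u)$ say that
some proper level refutes some constraint $(z_0;0)$. By Fact \ref{facts}(3), $K|\omega_1^K$
satisfies $\tau(u)$ just in case $K$ has such a proper level.

\begin{proof}[Proof of Lemma \ref{pitwo}]
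We must show that $X$ is empty if and only if a proper level of $K$ refutes some $(z_0;0)$.

Suppose first that $V_0\pins K$ refutes $c_0=(z_0;0)$ and that $v\in X$. We construct clean
premice $V_k$ that refute constraints $c_k=(z_0,\dots,z_k;r_k)$. We keep $z_0,\dots,z_{k-1}$
valid, and we keep $v$ in agreement with $r_k$ on the first $k$ values and on the norms
$\sigma_i^{z_j}$ for $i,j<k$.

Given $V_k$, take $S,\eta,\gamma$ and a condition as in Definition \ref{refute}. Iterate $V_k$
below $\eta$ to make $v$ generic over the image of $S$. Let $V'$ be the iterate, and let $g$ be a
generic filter containing the image of the condition. Then $V'[g]$ is clean, so the instance of
$\Cov$ that it certifies is true. In particular $z_k$ is valid. Since $X\subseteq X_{z_j}$ for
all $j\leq k$, the real $v$ obeys $c_k$. So $v$ matches some member $r_{k+1}$ of $e$. Clause (2)
now gives $z_{k+1}$ and $V_{k+1}\pins V'[g]$.

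Removing the generic filters from the $V_k$, we obtain an infinite sequence of descendants of
$K$, each a proper descendant of the one before. This is impossible.

Suppose next that no proper level of $K$ refutes any $(z_0;0)$. Write
$\Delta=\bigcup_k\Gamma_k$ with increasing bounds. We construct minimal $1$-big premice $K_k$
over reals, containing $u$, and constraints $c_k=(z_0,\dots,z_k;r_k)\in K_k$, such that
\begin{itemize}
\item each $z_j$ is valid, and $X_{z_j}\subseteq X_{\Gamma_j}$ for $j\geq1$,
\item no proper level of $K_k$ refutes $c_k$, and
\item $r_{k+1}$ obeys $c_k$.
\end{itemize}
By Lemma \ref{cert}, a minimal $1$-big premouse certifies every true $\Sigma_1$ statement about
its reals, and it contains a real witness whenever the statement is existential. So we can start
with $K_0=K$, $r_0=0$, and a valid $z_0\in K$.

Given $K_k$ and $c_k$, let $\Gamma$ contain $\Gamma_{k+1}$ and the bounds that show
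$z_0,\dots,z_k$ to be valid. Choose a rung $(S,\eta)$ of $K_k$, with $S\pins K_k$, that is not
$\Gamma$-iterable. By Lemma \ref{lp}(1) and clause (2) of validity, $\Cov(S,\eta,c_k,e)$ holds
for some $e$. Let $\gamma=\eta^{+K_k}$, take $K'$ from Lemma \ref{cut}, and put $K_{k+1}=K'[g]$
for a generic $g\subseteq\Col(\omega,\gamma)$. Then $K_{k+1}$ contains such an $e$ and certifies
$\Cov(S,\eta,c_k,e)$.

Also, $K_{k+1}$ reaches $\Gamma_{k+1}$, say by a mouse $M$. By Lemma \ref{valid}, there is a valid
$z$ with $X_z\subseteq X_{\bS^1_2(\Sigma_M)}$. This is a $\Sigma_1$ statement about $u$ and a code
for $M$, so there is such a real $z_{k+1}\in K_{k+1}$. Note that
$X_{z_{k+1}}\subseteq X_{\Gamma_{k+1}}$.

Assume that, for every member $r'$ of $e$, some proper level of $K_{k+1}$ refutes
$(z_0,\dots,z_{k+1};r')$. The least such levels, and the least level that certifies $\Cov$, are
bounded below $\omega_1^{K_{k+1}}=\gamma^{+K'}$. So they are proper levels of $V[g]$, for some
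$V\pins K'|\gamma^{+K'}$ that satisfies $\ZFm$. Then $V\pins K_k$, and $V$ refutes $c_k$. This is
a contradiction. Hence some member $r_{k+1}$ of $e$ continues the construction.

The sequence $\langle r_k\rangle$ converges to a real $v$. For each $j$, it is eventually in
$X_{z_j}$, and each norm $\sigma^{z_j}_i$ is eventually constant on it. By the scale property,
$v\in X_{z_j}$ for all $j$. Therefore $v\in\bigcap_jX_{\Gamma_j}=X$.
\end{proof}

\section{Defining the Small Mice}\label{comparison}

We now prove Theorem \ref{smalldef}. For $n=0$ it is immediate, since the $\xi$-th real of a
$\Delta$-iterable $\omega$-mouse does not depend on the mouse. For $n\geq1$ we need a weak form
of iterability.

\begin{definition}\label{good}
Let $\cC$ be a class of rungs. Call a $Q$-structure for $H$ \emph{approved} if it is $H$ itself
or lies in $\cC$. A countable normal tree $\cT$ is \emph{guided} if for each limit
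$\lambda<\lh(\cT)$, the premouse $M(\cT\restr\lambda)$ has no Woodin cardinal, and some approved
$Q$-structure for it is an initial segment of $M^\cT_\lambda$. An $\omega$-premouse $N$ is
\emph{$\cC$-good} if the following hold for every guided tree $\cT$ on $N$.
\begin{enumerate}
\item Every putative normal extension of $\cT$ by one extender has a wellfounded last model.
\item If $\cT$ has limit length, $M(\cT)$ has no Woodin cardinal, and $Q$ is an approved
$Q$-structure for $M(\cT)$, then $Q\ins M^\cT_b$ for some cofinal wellfounded branch $b$.
\item Suppose that $\cT$ has a last model $N'$, that $\eta<o(N')$ exceeds the lengths of the
extenders used, and that $\eta$ is the least Woodin cardinal of $J(N'|\eta)$. Then every approved
$Q$-structure for $N'|\eta$ is an initial segment of $N'$.
\end{enumerate}
$N$ is \emph{$1$-good} if, for every bound $\Gamma$, it is good for the class of $\Gamma$-iterable
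rungs. $N$ is \emph{$(n+1)$-good} if it is good for the class of rungs $(S,\eta)$ such that $S$ is
$n$-good over $S|\eta$.
\end{definition}

Membership in $\cC$ occurs only among the hypotheses of these clauses. So by induction on $n$,
being $n$-good is the negation of a $\Sigma^\R_n$ property. Clause (3) is what will keep Woodin
cardinals out of the common part of a comparison.

\begin{lemma}\label{compare}
Let $n\geq1$, and let $M$ be an $n$-small $\omega$-mouse over $a$. Then $M$ is $n$-good, and
every $n$-good $\omega$-premouse $N$ over $a$ is lined up with $M$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all bases $a$ at once. Suppose that a descendant $Q$ of $M$ is a
$Q$-structure for $H$, and that $Q\neq H$. Then $Q$ is $(n-1)$-small over $H$. For $n=1$, this is
because $Q$ would otherwise be $1$-big. For $n\geq2$, an $(n-1)$-big descendant of $Q$ over $H$
would be an $n$-big descendant of $M$, with $o(H)$ as its first Woodin cardinal.

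It follows that $Q$ is approved, where for $n=1$ we take $\Gamma$ large enough. Moreover, no
other $Q$-structure for $H$ is approved. This holds by the induction hypothesis, or for $n=1$
because $\omega$-mice over $H$ are lined up. The same conclusions are trivial when $Q=H$. By
branch uniqueness, guided trees on $M$ are therefore according to $\Sigma_M$, and $M$ satisfies
the three clauses.

Now compare $M$ with $N$ by least disagreement. On the $M$ side use $\Sigma_M$. On the $N$ side, at
a limit stage $\lambda$, let $H_\lambda$ be the common part, and use clause (2) with the
$Q$-structure $Q_\lambda$ for $H_\lambda$ that occurs on the $M$ side. To see that this is possible,
we verify two assertions by simultaneous induction along the comparison.

\emph{(a) If $n=1$, then at every countable stage the $Q_\lambda$ used so far are approved for a
single bound.} Otherwise let $\mu$ be the first stage at which this fails. Each single
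$Q_\lambda$ is approved for some bound, so $\mu$ is a limit of limit ordinals. For limit
$\lambda<\mu$, $o(H_\lambda)$ is a cardinal of $H_\mu$, and by (b) it is not Woodin there. So
$Q_\lambda\pins H_\mu$. Thus $H_\mu$ is a $1$-big descendant of $M$, a contradiction.

\emph{(b) If the least disagreement at stage $\alpha$ is at $\nu_\alpha$, and $C_\alpha$ is the
passive premouse of height $\nu_\alpha$ common to the two sides, then $C_\alpha$ has no Woodin
cardinal.} Otherwise let $\eta$ be its least Woodin cardinal. For $\beta<\alpha$, $\nu_\beta$ is a
successor cardinal of $C_\alpha$, and $C_\beta=C_\alpha\|\nu_\beta$ has no Woodin cardinal. So
$\eta>\nu_\beta$. The current model on the $M$ side has an initial segment $Q$ that is a
$Q$-structure for $C_\alpha|\eta$, and $o(Q)\geq\nu_\alpha$. This $Q$ is approved. By clause (3),
applied with a large enough bound if $n=1$, it is also an initial segment of the current model on
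the $N$ side. So there is no disagreement at $\nu_\alpha$, a contradiction.

By (b), no $H_\lambda$ has a Woodin cardinal. With (a), this shows that the tree on $N$ is guided
at every countable stage, and so the comparison can always be continued. It cannot last
$\omega_1$ steps, by the usual argument, since $\omega_1$ is measurable. So it terminates. As $M$
and $N$ are both sound and project to $a$, they were lined up to begin with.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smalldef} for $n\geq1$]
Let $x$ be the $\xi$-th real in the order of construction of an $n$-small $\omega$-mouse. By Lemma
\ref{compare}, $x$ is the only real that is the $\xi$-th real of some $n$-good $\omega$-premouse.
This is a $\Sigma^\R_{n+1}$ property of $x$ and any code for $\xi$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Which Pointclasses Are Captured}\label{examples}

Recall that a pointclass $\Gamma_0$ is \emph{good} if it is $\omega$-parametrized, has the scale
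property, and is closed under recursive substitutions, number quantifiers and $\exists^\R$. Let $T$
be the tree of a $\Gamma_0$-scale on a universal set. Then $\R\cap L[T,y]$ is the largest countable
$\Gamma_0(y)$ set, $C_{\Gamma_0}(y)$; see \cite{HK,TWMS}. So $\Delta$ is captured provided that each
of its members lies in the boldface version of a good $\Gamma_0\subseteq\Delta$ such that, for some
bound $\Gamma$,
\[
C_{\Gamma_0}(y)\subseteq\Lp^\Gamma(y)\quad\text{for a cone of }y.
\]
This is the familiar hypothesis of mouse capturing on a cone. Note also that the union of a chain
of captured pointclasses is captured.

\begin{corollary}
Assume $\AD^+$, $V=L(\Pow(\R))$ and $\MC$. For a closed unbounded set of
$\lambda<\boldsymbol{\delta}^2_1$, the class $\Delta$ of sets of Wadge rank less than $\lambda$ is
captured. For each captured $\Delta$ and each $n\geq1$, $\OD_n=\OD_n^\R$ is a mouse set.
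\end{corollary}

\begin{proof}
By $\Sigma_1$ reflection, as in the first lemma of Section 2 of \cite{SS}, every
$\boldsymbol{\Delta}^2_1$ set lies in the boldface version of a good pointclass
$\Gamma_0\subseteq\boldsymbol{\Delta}^2_1$ such that, for all $y$, each real of $C_{\Gamma_0}(y)$ is
in an $\omega$-mouse over $y$ with a strategy in boldface $\Gamma_0$. A projectively closed
increasing union of such boldface classes is captured. Now apply Theorem \ref{main}.
\end{proof}

By \cite{Hod}, the hypotheses hold in the minimal model of $\AD_\R$ + ``$\Theta$ is regular'', for
example. That model has nontame $\omega$-mice, and their strategies belong to its larger captured
pointclasses.

In $L(\R)$ we can say exactly where to apply the theorem. We index as in \cite{JPP}, so that the
sets of reals in $J_2(\R)$ are the projective sets.

\begin{corollary}\label{LR}
Assume $V=L(\R)$. Let $\alpha\geq2$ begin a $\Sigma_1$-gap, and suppose that $\alpha$ is not
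$\beta+1$ for a $\beta$ that ends a strong gap. Then for every $n\geq1$, the reals that are
$\Sigma_n$-definable over $J_\alpha(\R)$ from a countable ordinal form a mouse set. This set is
$\OD^\R_n$, for $\Delta=\Pow(\R)\cap J_\alpha(\R)$.
\end{corollary}

\begin{proof}
By \cite{Scales}, good pointclasses are cofinal in $\Delta$. Woodin's theorem \cite{TWMS}, in the
form with witnessing mice (see also \cite{Gaps}), says that each real that is
$\Sigma_1(J_\alpha(\R))$ in $y$ and a countable ordinal lies in a $\Delta$-iterable mouse over $y$.
So for each good $\Gamma_0\subseteq\Delta$ and a cone of $y$, a single $\Delta$-iterable
$\omega$-mouse over $y$ contains $C_{\Gamma_0}(y)$. Here we use that a larger good pointclass
provides an enumeration of $C_{\Gamma_0}(y)$.

If $\Delta$ has countable cofinality, then the countable completeness of the cone measure gives one
bound that works on a cone. Otherwise $\alpha$ is a limit of successor ordinals that satisfy the
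hypothesis of the corollary, and we take a union. So $\Delta$ is captured. Also, $\MC$ holds in
$L(\R)$ \cite{TWMS}.

On reals, $\Sigma_1(J_\alpha(\R))$ is our class $\Sigma_1$, and there is a partial $\Sigma_1$ map
from $\R$ onto $J_\alpha(\R)$ \cite{Scales}. Hence on reals $\Sigma_n(J_\alpha(\R))$ lies between
$\Sigma^\R_n$ and $\Sigma^+_n$. Theorem \ref{main} applies.
\end{proof}

For $\alpha=n=2$ this says that $Q_{\omega+1}$ is a mouse set \cite{JPP}. For successor $\alpha$ and
for $\alpha$ of countable cofinality it is the main theorem of \cite{Ladder}.

Two limitations should be stated. Theorem \ref{main} takes (C) as a hypothesis, and we do not claim
that $\MC$ implies (C) for every pointclass with scales. And because of (S), the theorem says nothing
about the end of a nontrivial $\Sigma_1$-gap, or about the level directly after a strong gap.

\end{document}
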